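# On the quantifier complexity of recognizable graph and poset languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a language of finite graphs of bounded clique-width is recognizable if and only if it is defined by a sentence
$$\exists X_1\cdots\exists X_n\ \forall Y\ \varphi,$$
where $\varphi$ is first-order with modular counting. The universal set quantifier cannot be removed, even for posets. Thus the alternation hierarchy of counting monadic second-order logic collapses to its second level, whatever the bound on the width, and in general no further. The main step defines a parse tree inside the graph by first-order formulas with parity tests and set parameters.

For the graphs generated by a finite part $\mathcal F$ of the modular signature, we show that existential sentences suffice. Moreover, $\mathcal F$ is weakly rigid in the sense of Weil exactly when monadic second-order logic without counting collapses to its existential fragment on labeled $\mathcal F$-graphs.

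---

Büchi's theorem says two things about a recognizable language of finite words:

- it is definable in monadic second-order logic ($MS$);
- its definition needs only one block of set quantifiers, which guesses a run of an automaton.

The first statement has been extended to ever larger classes of graphs, with $MS$ replaced by its counting extension $CMS$. Kuske [20] proved it for series-parallel posets. Weil [25] proved it for the graphs generated by any finite *weakly rigid* set $\mathcal F$ of modular operations. Bojańczyk and Pilipczuk [4] settled the case of bounded tree-width and, with Grohe [3], that of bounded linear clique-width. After the work of Kalampakas on rank-width two [19], Siebertz [24] recently obtained it for every class of bounded clique-width.

This paper concerns the second statement. On arbitrary graphs, alternating set quantifiers yields an infinite hierarchy within $MS$ [21]. The definitions in [24] are built by an induction on the width and, as far as we know, no bound on their alternation independent of the width was available. A collapse is known for tournaments of bounded linear clique-width, where existential sentences suffice (Geniet, Ghasemi and Kanté [16]).

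Our main result, Theorem 4.1, shows that for bounded clique-width it is enough to follow Büchi's existential block by a *single* universal set quantifier. This strengthens the definability theorems of Weil and of Siebertz, and it is optimal (Proposition 4.3). In Weil's setting the universal quantifier disappears, for every finite $\mathcal F$ (Theorem 5.1). We also determine what his weak rigidity hypothesis characterizes (Theorem 5.2).

The proof does not use the theorem of [24], but it has the same outer frame: the graph is encoded in a sparse structure, to which [4] applies. Siebertz obtains his encoding from tangles, by $MS$ formulas. The new point here is an encoding defined in first-order logic with parity. First-order encodings were known for classes excluding a half-graph [14, 22]. Ours rests on a factorization of trees in the spirit of Colcombet [9], a method applied to clique-width by Bonamy and Pilipczuk [5].

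## 1 Terminology and notation

### 1.1 Graphs and trees

Unless otherwise stated, a graph $G=(V,E)$ is finite, non-empty, directed and loop-free, and its vertices carry letters from a fixed finite alphabet. Posets are viewed as transitive acyclic graphs. We write $[n]=\{1,\dots,n\}$.

Trees are rooted and unordered, and the root has depth $0$. We write $s\le t$ if $s$ is a descendant of $t$ or $s=t$. The parent of $s$ is $s^+$, with $s^+=s$ at the root. A family of sets is *laminar* if any two members are nested or disjoint. We use tree terminology for its inclusion order.

For clique-width and tree-width we refer to [12]. If $G$ has clique-width at most $k$, then $V$ is the set of leaves of a binary tree with the following property. The leaves below any node fall into at most $k$ classes, and vertices of one class have the same in- and out-neighbors among the remaining leaves.

### 1.2 Logics

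All variables range over vertices or sets of vertices. The logics $CFO$ and $CMS$ extend first-order logic and $MS$ by the quantifiers "the number of $x$ such that … is $r$ modulo $q$". The fragment of $CFO$ with $q=2$ is written $FO[2]$. A *$\Sigma_1$-sentence* has the form $\exists X_1\cdots\exists X_n\,\varphi$ with $\varphi$ in $CFO$. It is an *$EMS$-sentence* if $\varphi$ is first-order.

Our constructions are uniform over a class of structures, and *bounded* means bounded in terms of that class.

A relation is **definable** if it is defined by an $FO[2]$ formula of bounded size, with set parameters that we may choose in each structure. Parameters can select among finitely many formulas, so one formula serves the whole class. They can also encode any coloring with boundedly many colors. A structure on a subset of $V\times[c]$, with $c$ bounded, is definable if it is so copy by copy.

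A family of sets is definable if it consists of the sets $\{v:\varphi(\bar u,v)\}$, with $\varphi$ such a formula and $\bar u$ ranging over a definable relation. In $FO[2]$ we can quantify over such a family, compare its members, and test the parity of their intersections with parameters.

A relation on $V$ is **recoverable** if it is defined by an $MS$ formula of bounded size which mentions only set parameters and *definable partial functions* $V\to V$. This formula has no other access to the edges.

## 2 Recognizability: two algebraic frameworks

A subset of a many-sorted algebra is recognizable if it is saturated by a congruence with finitely many classes of each sort. Without further qualification, *recognizable* refers to the $VR$ algebra, whose operations define clique-width [12].

The second framework is that of [11, 25]. For a graph $H$ on $[n]$, the product $H\langle G_1,\dots,G_n\rangle$ substitutes $G_i$ for vertex $i$. The two-vertex graphs with zero, one and two edges give the associative products $\oplus$, $\bullet$ and $\otimes$. A *module* is a set of vertices which all have the same in- and out-neighbors outside the set. We call a graph *prime* if it has at least three vertices and only trivial modules.

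The *modular signature* consists of $\oplus,\bullet,\otimes$ and the products by prime graphs. For a subset $\mathcal F$ of it, the *$\mathcal F$-graphs* form the $\mathcal F$-algebra generated by the one-vertex graphs, and *$\mathcal F$-recognizability* refers to this algebra. If $\mathcal F$ is finite, the $\mathcal F$-graphs have bounded clique-width. A finite $\mathcal F$ is *weakly rigid* if it does not contain both $\oplus$ and $\otimes$, and none of its prime graphs is vertex-transitive.

Two sets *overlap* if they meet and are not nested. The non-empty modules which overlap no module are called *strong*, and they form a laminar family. Each strong module with at least two vertices is the product of its children, either by a prime graph or by iterating one of $\oplus,\bullet,\otimes$. In the latter case, no child is a product of the same kind.

## 3 Definability: known results

Every $CMS$-definable graph language is recognizable [12]. For finite $\mathcal F$, every $CMS$-definable language of $\mathcal F$-graphs is also $\mathcal F$-recognizable [11, 25].

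Weil [25] proved the converse of the latter statement for weakly rigid $\mathcal F$. For this equivalence, the transductions computing modular decompositions in [7, 8] make weak rigidity unnecessary. Siebertz [24] proved that every recognizable language of bounded clique-width is $CMS$-definable.

We use none of these converses. We do use the following standard facts.

**Theorem 3.1.**

1. *Let $L$ be recognizable, and let fixed $MS$ formulas define a graph inside each colored tree. The trees whose graph lies in $L$ form a $CMS$-definable set* [1, 10, 13].
2. *On colored trees, each $CMS$ formula is evaluated by a deterministic bottom-up automaton. The state of a node depends on its color, on the free variables placed there, and on the number of its children in each state, counted up to a fixed threshold and modulo a fixed integer* [10].
3. *$CMS$ transductions preserve bounded clique-width* [12]. *A class of undirected graphs of bounded clique-width which excludes some $K_{t,t}$ as a subgraph has bounded tree-width* [17].

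We also need the two combinatorial results behind [4]. A *guidance system* in an undirected graph is a family of rooted trees which are subgraphs of it. It is *$c$-colorable* if it splits into $c$ families of vertex-disjoint trees. It *captures* a set $S$ if there is a vertex which, for every $v\in S$, lies in a tree with root $v$. A set captured by a $c$-colorable system has at most $c$ elements.

Tree decompositions are indexed by rooted forests. We use the following terms for a node.

- Its *adhesion* is the intersection of its bag with its parent's bag, and is empty at a root.
- Its *margin* is the rest of its bag.
- Its *component* is the union of the margins in its subtree.
- Its *marginal graph* is the graph induced on its margin, with an edge added between any two vertices lying in the adhesion of one child.

A decomposition is *sane* if margins are non-empty, components are connected, and each vertex of an adhesion has a neighbor in the corresponding component.

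**Theorem 3.2** (Bojańczyk and Pilipczuk [4, Sections 4 and 5]). *For each $w$ there is a $c$ with the following properties.*

1. *Every graph of path-width at most $w$ has a tree decomposition whose bags are captured by a $c$-colorable guidance system.*
2. *Every graph of tree-width at most $w$ has a sane tree decomposition whose marginal graphs have path-width at most $2w+1$, and whose adhesions are captured by a $c$-colorable guidance system.*

## 4 Bounded clique-width and a single universal quantifier

### 4.1 The main theorem

**Theorem 4.1.** *Let $L$ be a recognizable graph language and let $k\ge1$. There is a sentence*
$$\exists X_1\cdots\exists X_n\ \forall Y\ \varphi,\qquad \varphi\in CFO,$$
*whose models all lie in $L$ and include every graph of $L$ of clique-width at most $k$. In particular, a language of bounded clique-width is recognizable if and only if such a sentence defines it among all graphs.*

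Applying this to a $CMS$ sentence and to its negation gives the following.

**Corollary 4.2.** *On graphs of clique-width at most $k$, every $CMS$ sentence is equivalent both to a sentence $\exists\bar X\,\forall Y\,\varphi$ and to a sentence $\forall\bar X\,\exists Y\,\psi$, with $\varphi,\psi$ in $CFO$.*

A variant of the classical argument about connectivity [15] shows that this is optimal. A *crown* is a poset obtained by orienting the edges of an even cycle alternately.

**Proposition 4.3.** *The disjoint unions of an even number of crowns form a recognizable language of bounded clique-width. No Boolean combination of $\Sigma_1$-sentences defines it, even among disjoint unions of crowns.*

**Proof.** The language is $CMS$-definable and has tree-width 2. Consider $\Sigma_1$-sentences $\psi_1,\dots,\psi_m$. By Hanf locality for counting quantifiers [18], there is an $r$ such that their $CFO$ parts depend only on the multiset of colored $r$-neighborhoods.

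Given a union of crowns, color it with witnesses for all the $\psi_i$ it satisfies. A sufficiently long crown has two distant edges, pointing the same way around the cycle, whose neighborhoods of radius $2r$ are identically colored. Exchanging their heads splits the crown in two and preserves all $r$-neighborhoods. So every true $\psi_i$ remains true.

Start from one very long crown and split the longest crown $m+1$ times. Two consecutive posets satisfy the same $\psi_i$, and exactly one of them lies in the language. ∎

### 4.2 Proof of Theorem 4.1

The proof relies on the following result, established in Sections 4.3 and 4.4. Recall that *definable* refers to $FO[2]$.

**Theorem 4.4.** *For each $k$ there are an integer $c$ and an $MS$ formula $\delta(x,y)$ with the following property. Every graph $(V,E)$ of clique-width at most $k$ has a definable colored tree $\tau$, given by its parent function, whose node set lies between $V\times\{1\}$ and $V\times[c]$, and such that*
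$$E(u,v)\iff\tau\models\delta((u,1),(v,1)).$$

**Proof of Theorem 4.1.** Let the colors of $\tau$ also mark the nodes $(v,1)$ and record their letters. By Theorem 3.1, some $CMS$ sentence $\chi$ says that the graph defined by $\delta$ on the marked nodes lies in $L$. Fix an automaton with state set $[q]$ which evaluates both $\chi$ and $\delta(x,y)$.

We first arrange to store a run in one set of vertices. Put $m=cq$. Call a node a *checkpoint* if its depth is a multiple of $m$ and it starts a descending path of $m$ nodes. Choose one such path for each checkpoint. These paths are disjoint, so any $j$ of them contain copies of at least $jq$ vertices.

By Hall's theorem, there are injections $g_1,\dots,g_q$ from the checkpoints to $V$, with disjoint images, such that $g_i(t)$ has a copy on the path of $t$. Marking these copies makes the $g_i$ definable. Note also that every ascending path of $2m$ nodes contains a checkpoint.

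Our sentence guesses all the parameters, and asserts the following for every $Y\subseteq V$.

1. The formulas define a colored set of nodes containing $V\times\{1\}$, with correct marks and letters, and a parent function defined at all nodes but one. Every sequence of $2m$ nodes, each the parent of the previous one, contains a checkpoint. The $g_i$ are injections with disjoint images.
2. If the set of checkpoints $t$ with $g_1(t)\in Y$ is non-empty, then some member of it reaches no member of it in $1$ to $2m$ parent steps.
3. For all $u,v$, if $Y$ encodes the run with $x,y$ placed at $(u,1),(v,1)$, then the root state says that $\chi$ holds and that $\delta$ has the truth value of $E(u,v)$.

In (3), $Y$ must contain exactly one $g_i(t)$ for each checkpoint $t$, and $i$ is then the state of $t$. The states of the other nodes are obtained by at most $2m$ rounds of transitions. We say that $Y$ encodes the run if the transitions hold at the checkpoints too. All three conditions are expressible in $CFO$.

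A graph of $L$ of clique-width at most $k$ satisfies the sentence. Conversely, suppose that an arbitrary graph $G$ satisfies it. If the parent function had a cycle, the checkpoints on that cycle would violate (2). Hence the parameters define a tree. For each $u,v$, its run is encoded by some $Y$. By (3), the graph defined by $\delta$ is $G$, and it belongs to $L$. ∎

### 4.3 Proof of Theorem 4.4

We obtain the tree from the following encoding by functions, proved in Section 4.4.

**Theorem 4.5.** *On graphs of clique-width at most $k$, the edge relation is recoverable.*

We first combine the two parts of Theorem 3.2.

**Lemma 4.6.** *An undirected graph $H$ of bounded tree-width has a tree decomposition of bounded width, and connected sets $Z_v\ni v$ for $v\in V(H)$, such that:*

- *each vertex lies in boundedly many $Z_v$;*
- *$Z_u\cap Z_v\neq\emptyset$ whenever $u$ and $v$ share a bag.*

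**Proof.** Take the decomposition and guidance system of Theorem 3.2(2). Let $R_v$ consist of $v$ and the trees rooted at $v$. Let $H^+$ be $H$ with all adhesions made into cliques. If $uv$ is an edge of $H^+$, then $R_u\cup R_v$ is connected in $H$.

Since components are connected, marginal graphs are connected, and the adhesion of each child meets the margin of its parent. Hence each vertex of an adhesion has an $H^+$-neighbor in the corresponding margin.

Apply Theorem 3.2(1) to each marginal graph. Let $S_v$ consist of $v$, the trees rooted at $v$ in these new systems, and the margins of all nodes whose adhesion contains $v$. Then $S_v$ is connected in $H^+$, and each vertex lies in boundedly many $S_v$. Put $Z_v=\bigcup_{u\in S_v}R_u$. These sets are connected in $H$ and satisfy the first condition.

Add the adhesion of each node to all bags of the decomposition of its marginal graph. Attach the resulting decomposition for each child to a bag containing that child's adhesion. Such a bag exists because the adhesion meets the parent's margin in a clique of the marginal graph.

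This gives a decomposition of $H$ of bounded width. Let $u,v$ share a bag. If both lie in the added adhesion, then $R_u$ meets $R_v$. Otherwise $S_u$ meets $S_v$. ∎

**Proof of Theorem 4.4.** Let $f_1,\dots,f_m$ be the functions given by Theorem 4.5, and let $H$ be the undirected graph with the edges $\{v,f_i(v)\}$. Each $n$-vertex subgraph of $H$ has at most $mn$ edges. By Theorem 3.1(3), $H$ has bounded tree-width.

Apply Lemma 4.6 and make the bags into cliques. The resulting chordal graph has a proper coloring with boundedly many colors, and a perfect elimination order. Let $F$ be the forest in which the parent of a vertex is its earliest later neighbor.

Any later neighbor $u$ of $v$ is an ancestor of $v$ in $F$, adjacent to all vertices in between. So $u$ is the nearest ancestor of $v$ with its color. An edge of $H$ is thus named by its lower end and a color. With boundedly many additional colors, the $f_i$, and hence $E$, are $MS$-definable in $F$.

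Now take the pairs $(z,v)$ with $z\in Z_v$ as nodes. For each $v$, join them along a spanning tree of $H[Z_v]$. For each edge $uv$ of $F$, add one link between $(z,u)$ and $(z,v)$, where $z\in Z_u\cap Z_v$. This gives a forest. Root its components at the nodes $(r,r)$, for $r$ a root of $F$, and make one of these roots the parent of the others. Call the result $\tau$.

Number the nodes with the same first coordinate $z$, giving $(z,z)$ the number 1. Color the former roots and the lower ends of the links. Then $F$, and hence $E$, is $MS$-definable in $\tau$.

The parent of $(z,i)$ is the root, or $(z,j)$, or $(f_h(z),j)$, or $(z',j)$ with $f_h(z')=z$. Record the case and the indices by parameters, at $z$ in the first three cases and at $z'$ in the last. The parent function is then definable. ∎

### 4.4 Proof of Theorem 4.5

#### 4.4.1 Bigraphs and tame classes

A *bigraph* is a bipartite graph $(A,B,E)$ with specified sides, and we put $V=A\cup B$. For vertices on opposite sides, $E(u,v)\in\{0,1\}$ denotes adjacency, and $N(v)$ is the neighborhood of $v$. Complements are taken within $A\times B$.

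A vertex *distinguishes* two vertices of the other side if it is adjacent to exactly one of them. Two vertices on one side are *incomparable* if their neighborhoods are incomparable under inclusion, and *twins* if their neighborhoods are equal. A *square* is an induced matching with two edges. A square remains a square in the complement.

A class of bigraphs is *recoverable* if the edge relation is recoverable on it. It is *additive* if the disjoint unions of members and complements of members form a recoverable class. It is *tame* if it is additive and closed under induced subgraphs. We use the following observations freely.

- A relation which is $MS$-definable from boundedly many recoverable relations is recoverable.
- If a definable bigraph on a subset of $V\times[c]$ belongs to a recoverable class, its edges are recoverable. Indeed, a function on $V\times[c]$ is described by $c$ functions on $V$ and a coloring.
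- If a partition of a subset of $V$ is definable and its blocks induce members of a recoverable class, then the partition and the edges inside its blocks are recoverable. For this, relativize the formulas to each block, and map each vertex to a marked vertex of its block.
- Suppose the members of a class have colorings with boundedly many colors, such that any color of $A$ and any color of $B$ together induce a member of a fixed additive class. Then the class is additive.

By the last observation, bigraphs of bounded size form a tame class, since a matching is a partial function. Finite unions of tame classes are tame, and we may always close a tame class under complement.

A *decomposition* of a bigraph is a tree with a set $X_s\subseteq V$ at each node $s$. The root carries $V$, and the children of $s$ carry disjoint subsets of $X_s$. We write $A_s=A\cap X_s$ and $B_s=B\cap X_s$.

The *position* of a vertex is the lowest node containing it. The *depth* of a vertex is that of its position. The *spread* of a set of vertices is the largest distance in the tree between their positions.

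Two vertices are in the same *class* of $X_s$ if they lie on the same side and have the same neighbors outside $X_s$. The decomposition has *width* at most $k$ if every $X_s$ has at most $k$ classes. A *section* at $t$ is a subset of $X_t$ with at most one vertex of each side in each child of $t$. A *$(k,\mathcal C)$-decomposition* has width at most $k$, and all its sections induce members of $\mathcal C$.

**Proposition 4.7.** *If $\mathcal C$ is tame and $k$ is fixed, the bigraphs with a $(k,\mathcal C)$-decomposition form a tame class.*

This implies Theorem 4.5. Given a graph, take two copies of its vertex set as sides, and join the first copy of $u$ to the second copy of $v$ when $E(u,v)$. The binary tree of Section 1.1 gives a decomposition of width at most $2k$ whose sections have at most four vertices.

#### 4.4.2 Decompositions of bounded height

**Lemma 4.8.** *Proposition 4.7 holds for decompositions of bounded height.*

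**Proof.** Closure under induced subgraphs is clear. By induction on the height, enlarging $\mathcal C$ at each step, we may assume that the height is at most 1. We may also assume that $\mathcal C$ is closed under complement.

Let $G$ be a disjoint union of such bigraphs. Its *parts* are the sets at the children of the roots, and the singletons of the remaining vertices. If a set has boundedly many vertices in each part, the edges it induces are recoverable: color it so that each pair of colors induces a disjoint union of sections.

We shall find $A'\subseteq A$, with boundedly many vertices in each part, such that $E$ is recoverable provided $E\cap(A'\times B)$ is. Repeating the argument in $G[A'\cup B]$ with the sides exchanged then proves the lemma.

Choose a representative in each class of each part on side $B$. Let $M$ be the set of representatives, and let $\beta(b)$ represent $b$. Write $a\equiv a'$ if $N(a)\cap M=N(a')\cap M$. This relation is definable, and each part meets at most $k2^k$ of its classes.

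If an $\equiv$-class meets at least three parts, choose three of its vertices in distinct parts. For $a$ in the class, call them $p_1(a),p_2(a),p_3(a)$. Otherwise choose one vertex of the class in each part it meets, and let all three $p_i(a)$ be the vertex chosen in the part of $a$. The $p_i$ are definable. Let $A'$ be the set of chosen vertices, and let $E'(a,b)$ be the majority value of the $E(p_i(a),b)$.

If $a$ and $b$ lie in different parts, then $p_i(a)$ is outside the part of $b$ for at least two indices $i$. For these,
$$E(p_i(a),b)=E(p_i(a),\beta(b))=E(a,\beta(b))=E(a,b).$$
So the definable relation $E\triangle E'$ only relates vertices of the same part.

Number the $\equiv$-classes within each part, and color $A$ by these numbers. Color each $b$ by the list of values $E'(a,b)$ for the colors $a$ in its part. For a fixed pair of colors, $E'$ is constant on the pairs lying in a common part. On this pair of colors, $E\triangle E'$ is therefore a disjoint union of induced subgraphs of parts, or of their complements.

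Hence $E\triangle E'$ is recoverable. Since $E'$ is defined from the $p_i$ and $E\cap(A'\times B)$, we are done. ∎

An *$r$-patch* at $t$ is a subset of $X_t$ with at most $r$ vertices in each node lying $r$ levels below $t$. Truncate the tree at these nodes and apply Lemma 4.8. This shows that **the $r$-patches of $(k,\mathcal C)$-decompositions induce a tame class.** A set of spread less than $r$ is an $r$-patch at the lowest node containing it.

#### 4.4.3 Reduction to three types

A *restriction* $(Y,S)$ of a decomposition of $G$ consists of a set $S$ of nodes with a greatest element $r$, and a set $Y\subseteq X_r$. We view it as the decomposition $(X_s\cap Y)_{s\in S}$ of $G[Y]$.

Consider a class of decompositions, each equipped with numbers $\mu_Y(s,t)\in\{0,\dots,N\}$ for $Y\subseteq V$ and $s<t$, where $N$ is fixed. Assume that $\mu$ is *monotone*:
$$\mu_Y(s,t)\le\mu_{Y'}(s',t')\quad\text{if }Y\subseteq Y'\text{ and }s'\le s<t\le t'.$$
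Call $(Y,S)$ *uniform* if $\mu_Y$ is constant on the pairs $s<t$ of $S$.

**Lemma 4.9.** *Suppose that, for every tame $\mathcal C$, the uniform restrictions with sections in $\mathcal C$ yield an additive class. Then, for every tame $\mathcal C$, all restrictions with sections in $\mathcal C$ yield a tame class.*

**Proof.** Let $\mathcal K_n$ be the class of bigraphs given by restrictions with sections in $\mathcal C$ and with $\mu_Y<n$ on all pairs of $S$. It is closed under induced subgraphs, and $\mathcal K_0\subseteq\mathcal C$. Assume that $\mathcal K_n$ is tame, and take $(Y,S)$ for $\mathcal K_{n+1}$.

Select nodes from the top down. The root is selected. Another node $s$ is selected if $\mu_Y(s,t)=n$, where $t$ is its nearest selected proper ancestor. If $S'$ is the set of selected nodes, then $(Y,S')$ is uniform by monotonicity.

Let $Z$ be a section of $(Y,S')$ at $t$. Let $S_t$ consist of $t$ and the unselected nodes whose nearest selected ancestor is $t$. For $s<s'$ in $S_t$ we have $\mu_Z(s,s')\le\mu_Y(s,t)<n$.

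Moreover, every section of $(Z,S_t)$ is a section of $(Y,S)$. Indeed, a selected child of a node of $S_t$ is a child of $t$ in $S'$, so it contains at most one vertex of each side of $Z$. Thus $G[Z]\in\mathcal K_n$. The hypothesis, applied to $\mathcal K_n$, shows that $\mathcal K_{n+1}$ is tame. ∎

Borrowing a term from [6], call a decomposition *delayed* if no vertex outside $X_{s^+}$ distinguishes two vertices of $X_s$.

**It suffices to prove Proposition 4.7 for delayed decompositions.** To see this, apply Lemma 4.9 with
$$\mu(s,t)=k-\text{(number of classes of $X_t$ meeting $X_s$)},$$
computed in the original bigraph and independent of $Y$. In a uniform restriction with root $r$, color each vertex by its class in $X_r$. Let $s^+$ denote the parent in $S$. Since $\mu(s,s^+)=\mu(s,r)$, vertices of $X_s$ with the same color lie in the same class of $X_{s^+}$. So each pair of colors on opposite sides induces a delayed decomposition, and the last observation of Section 4.4.1 applies.

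Now fix a delayed decomposition of width at most $k$. A vertex $v\notin X_s$ has *sign* $i$ at $s$ if $E(u,v)=i$ for every $u\in X_s$ on the other side. It has both signs if there is no such $u$. Every vertex outside $X_{s^+}$ has a sign at $s$.

We use five symbols $a_0,a_1,b_0,b_1,\square$, with the following *witnesses* at $s$:

- for $a_i$, a vertex of $A$ with sign $i$;
- for $b_i$, a vertex of $B$ with sign $i$;
- for $\square$, vertices $a\in A$ and $b\in B$ with a common sign $i$ and with $E(a,b)=1-i$.

The *content* of $(s,t)$ in $Y$ is the set of symbols having a witness at $s$ inside $Y\cap(X_t\setminus X_s)$. Read this set as a five-digit binary number $\mu_Y(s,t)$. This function is monotone, and a uniform restriction has the same content for all its pairs.

**Lemma 4.10.** *Viewed as a decomposition in its own right, a uniform restriction is delayed and has one of the following types.*

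- **(a)** *All edges have spread at most 2, or all non-edges between the two sides do.*
- **(b)** *All squares have spread at most 6.*
- **(c)** *Up to complementing and exchanging the sides, every non-root node $s$ has witnesses for $a_0,b_0,b_1,\square$ in $X_{s^+}\setminus X_s$.*

**Proof.** Restrictions of delayed decompositions are delayed. A one-node tree has type (a). Otherwise let $C$ be the common content. In this proof, signs refer to the original bigraph.

Suppose $C\subseteq\{a_i,b_i,\square\}$, and let $E(u,v)=1-i$. Let $t$ be the lowest node containing $u$ and $v$. If $u$ lay in a grandchild of $t$, then $v$ would have sign $1-i$ there, which is excluded. By symmetry, we have type (a).

Suppose $\square\notin C$, and let $t$ be the lowest node containing a given square. Assume that one of its vertices, say $a\in A$, lies in $X_{s_4}$, where $t,s_1,\dots,s_4$ is a descending path. The other vertex $a'\in A$ of the square lies outside $X_{s_2}$, since otherwise the square would lie in $X_{s_1}$. So $a'$ has some sign $i$ at $s_3$.

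The square has a vertex $b$ with $E(a',b)=1-i$ and $E(a,b)=i$. Then $b\notin X_{s_3}$, so $b$ has sign $i$ at $s_4$. Thus $a',b$ witness $\square$ at $s_4$, a contradiction. We have type (b).

In the remaining case $\square\in C$, so $a_i,b_i\in C$ for some $i$. Also $C$ contains $a_{1-i}$ or $b_{1-i}$. This is type (c). ∎

Each type is preserved by complement. By Lemma 4.9, it remains to show that disjoint unions of bigraphs with delayed $(k,\mathcal C)$-decompositions of one type form a recoverable class. Here $\mathcal C$ is tame and closed under complement.

#### 4.4.4 Types (a) and (b)

**Short edges.** Suppose that all edges have spread at most 2. Color the vertices by depth modulo 5, and consider a connected component of the bigraph induced by two colors. Its vertices in $A$ have a single depth, and so do its vertices in $B$. Adjacent vertices, and hence all vertices of the component, have the same ancestor one level above the smaller depth (the root if that depth is 0). So the component has bounded spread.

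Each pair of colors therefore induces a disjoint union of patches, and $E$ is recoverable. This argument applies directly to disjoint unions. By complementing, it also handles a single bigraph whose non-edges have spread at most 2.

**A single bigraph of type (b).** Choose a maximal set $Z\subseteq A$ of vertices with distinct, pairwise comparable neighborhoods, and order it by inclusion of neighborhoods. For $b\in B$, let $z^-(b)$ be its greatest non-neighbor in $Z$ and $z^+(b)$ its least neighbor in $Z$, when they exist. These functions and the successor function of $Z$ are definable. Hence $E\cap(Z\times B)$ is recoverable.

If $a\in A$ has the same neighborhood as a vertex of $Z$, call that vertex $z(a)$. Otherwise the vertices of $Z$ incomparable with $a$ form a non-empty interval $I(a)$, and we put $z(a)=\min I(a)$. Each vertex of $I(a)$ lies in a square with $a$, so $I(a)$ has spread at most 12.

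Call $(a,b)$ *exceptional* if $E(a,b)\ne E(z(a),b)$. Then $a$, $b$ and $z(a)$ lie in a common square. Moreover $z^-(b)$ or $z^+(b)$ lies in $I(a)$. Indeed, if $E(a,b)=1$, then $z^-(b)\ge z(a)$, so $z^-(b)$ is not below $a$; and $b$ shows that it is not above $a$. The case $E(a,b)=0$ is symmetric, with $z^+(b)$.

Cut $Z$ greedily, from left to right, into maximal intervals $Z_1,Z_2,\dots$ of spread at most 12. No $I(a)$ contains a whole $Z_i$ and the next element. So each $I(a)$ meets at most two of these intervals, which are consecutive.

For $\sigma\in\{-,+\}$ and $e\in\{0,1\}$, let $Y_i^{\sigma,e}$ consist of the ends of the exceptional pairs $(a,b)$ with $z(a)\in Z_i$ and $z^\sigma(b)\in Z_{i+e}$. For fixed $\sigma,e$, these sets are disjoint and have bounded spread. They form a definable partition, using their union and $\bigcup_{i\text{ odd}}Z_i$ as parameters.

So these four partitions and the edges inside their blocks are recoverable. Every exceptional pair lies inside a block, and all other pairs satisfy $E(a,b)=E(z(a),b)$. Hence $E$ is recoverable.

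**Disjoint unions.** It remains to treat disjoint unions of bigraphs of type (b), or of bigraphs with short non-edges. Both properties pass to induced subgraphs. The connected components of graph diameter at most 25 form a definable partition, so the above applies to them.

Any other component contains a shortest path with 26 edges. Each vertex is equal or adjacent to at most three vertices of this path. Thus, for any two edges of the component, some edge of the path forms a square with each of them.

In type (b), the component therefore has spread at most 12. If non-edges are short, each side of the component has spread at most 4, and a non-edge joins the two sides. In both cases these components form a disjoint union of patches, which is recoverable.

#### 4.4.5 Type (c)

Put $\Gamma=(\mathbb Z/2\mathbb Z)^2$. A *weighting* $w:V\to\Gamma$ amounts to two set parameters. The total weight $w(P)$ of a member $P$ of a definable family can be tested in $FO[2]$.

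The next lemma is a first-order form of an argument from [2, 7], combined with the encoding of nodes by leaves from [23].

**Lemma 4.11.** *For a definable laminar family of non-empty sets, there is a definable map $U\mapsto\operatorname{code}(U)\in U$ which is injective on the sets with at least two elements.*

**Proof.** Add $V$ and the singletons to the family. We claim that any choice of one child for each non-singleton member is definable.

Let $\rho$ cyclically permute the three non-zero elements of $\Gamma$. Assign non-zero values to the members from the top down. If a set has value $\gamma$, give $\rho^2(\gamma)$ to its unchosen children. Give the chosen child $\gamma$ or $\rho(\gamma)$, whichever makes the sum equal to $\gamma$. The values of the singletons form a weighting inducing all these values, which proves the claim.

Now choose a first and a different second child of each non-singleton member. Define $\operatorname{code}(U)$ by going to the second child of $U$ and then following first children. The code of a singleton is its element. ∎

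Let $G$ be a disjoint union of bigraphs of type (c). By coloring, we may assume that they all require the same complementation and exchange of sides. Apply these operations to the whole of $G$, and join the trees under a new root.

The resulting decomposition is delayed, and every node of depth at least 2 has the witnesses listed in (c). For fixed $r$, the $r$-patches at non-root nodes form a tame class. Those at the root form a recoverable class, being disjoint unions of patches or complements of such unions. We may assume $A\neq\emptyset$.

**Step 1: sets located at one level.** For $j\ge0$, partition $A$ into *$j$-cells*. These are the non-empty sets $A_s$ with $s$ of depth $j$, and the singletons of the vertices of depth less than $j$. For $j<0$, the only $j$-cell is $A$. These partitions get finer as $j$ grows.

For a set $Q$ on one side, let $D(Q)$ be the set of vertices distinguishing two members of $Q$. Thus $Q\subseteq X_s$ implies $D(Q)\subseteq X_{s^+}$. For incomparable $x,y\in A$, put
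$$P(x,y)=D(D(\{x,y\})).$$
These sets form a definable family $\mathcal P$. The depth of the lowest node containing $x$ and $y$ is called a *level* of $P(x,y)$. A set may have several levels, and the following statements hold for each of them.

- **(P1)** A member of level $\ell$ lies in an $(\ell-2)$-cell, lies in no $(\ell+1)$-cell, and is a union of $(\ell+5)$-cells.
- **(P2)** For $j\ge1$, each vertex of $A$ of depth at least $j+2$ lies in a member of level $j$.
- **(P3)** For $j\ge1$, each non-singleton $j$-cell contains at least two $(j+1)$-cells.

For (P1), let $Q=D(\{x,y\})$ and $P=D(Q)$. The first assertion holds because the decomposition is delayed, and the second because $x,y\in P$. For the third, take a descending path $s_1,\dots,s_5$ with $s_i$ of depth $\ell+i$. We show that $A_{s_5}$ is contained in $P$ or disjoint from it.

Suppose first that $x\in X_{s_3}$, the case of $y$ being symmetric. Then $y\notin X_{s_1}$, so $y$ has a sign $i$ at $s_2$. Take $b\in Q$ with $E(y,b)=1-i$ and $E(x,b)=i$. Then $b\notin X_{s_2}$, so $b$ has sign $i$ at $s_3$. Take a witness $b'\in X_{s_2}$ of $b_{1-i}$ at $s_3$. It distinguishes $x$ and $y$, so $b'\in Q$. Every vertex of $A_{s_3}$ distinguishes $b$ and $b'$, whence $A_{s_5}\subseteq P$.

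Otherwise $x$ and $y$ both have signs at $s_4$, so $B_{s_4}$ is contained in $Q$ or disjoint from it. In the first case, the witnesses of $b_0$ and $b_1$ at $s_5$ show that $A_{s_5}\subseteq P$. In the second, all vertices of $A_{s_5}$ have the same neighbors in $Q$. This proves (P1).

For (P2), let $x\in A$ lie in nodes $s,s'$ of depths $j+1,j+2$. Let $y,b\in X_{s^+}\setminus X_s$ witness $\square$ at $s$, with sign $i$. Let $b'\in X_s$ witness $b_{1-i}$ at $s'$. Then $x,y,b,b'$ form a square, and $P(x,y)$ has level $j$.

Finally, (P3) follows from the witnesses of $a_0$.

**Step 2: selecting levels by parity.** Let $J=\{j_0,j_0+60,j_0+120,\dots\}$ with $j_0\ge4$. We construct a definable subfamily $\mathcal P_J\subseteq\mathcal P$ such that:

- every level of every member is within 7 of an element of $J$;
- for each $j\in J$, the members of level $j$ cover all vertices of $A$ of depth at least $j+2$.

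Put $\omega=(1,1)\in\Gamma$. For $j\in J$, use (P3) to split each non-singleton $(j-3)$-cell $C$ into two non-empty unions $C_1,C_2$ of $(j-2)$-cells.

For $e=1,2$, we build a weighting $w_e$ by assigning values to cells from the top down. We start with value $0$ on $A$, and each cell's value will be the sum of those of its subcells. Singletons keep their values. There are two kinds of steps.

A *special step* goes from the $(j-3)$-cells directly to the $(j+5)$-cells, for $j\in J$. Inside $C_e$, choose a minimal subfamily of the members of level $j$ that has the same union as all of them. By (P1) and minimality, each chosen member contains a $(j+5)$-cell meeting no other chosen member. Give one such cell the value $\omega$ for each chosen member. Give $0$ to all other $(j+5)$-cells of $C$, except one in $C_{3-e}$, which corrects the total. Every chosen member now has weight $\omega$.

All other steps are *ordinary*, and go from the $i$-cells to the $(i+1)$-cells. A cell of value $\omega$ with at least two subcells gives $(1,0)$ and $(0,1)$ to two of them. Any other cell passes its value to one subcell. The remaining subcells get $0$. By (P3), after an ordinary step only singletons can have value $\omega$.

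Let $\mathcal P_J$ consist of the members $P$ with $w_1(P)=\omega$ or $w_2(P)=\omega$. The covering property follows from (P2) and the special steps.

Now let $P$ have a level $\ell$ at distance at least 8 from $J$. All steps between depths $\ell-3$ and $\ell+5$ are ordinary. So the $(\ell-2)$-cell containing $P$ has a value $\gamma\ne\omega$. It passes this value to a single $(\ell+5)$-cell, and its other $(\ell+5)$-cells get $0$. By (P1), $w_e(P)\in\{0,\gamma\}$. Hence $P\notin\mathcal P_J$, as required.

**Step 3: a laminar family.** Apply Step 2 with $j_0=32$ and with $j_0=62$. Call the selected sets *odd* and *even*, respectively. A selected set has *rank* $h\ge1$ if its levels are within 7 of $30h+2$.

By (P1), a set of rank $h$ lies in a $(30h-7)$-cell, lies in no $(30h+10)$-cell, and is a union of $(30h+14)$-cells. So the rank is well defined. A selected set is contained in or disjoint from each selected set of smaller rank, and it is contained in none of greater rank.

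Call two odd sets *equivalent* if they are contained in the same even sets. Sets of rank 1 are contained in no even set, and we discard them. A set of odd rank $h\ge3$ is contained in an even set of level $30(h-1)+2$, by the covering property. Consequently, equivalent sets have the same rank $h$ and lie in a common $30(h-1)$-cell. On the other hand, intersecting odd sets of rank $h$ lie in the same $(30h-7)$-cell, so they are equivalent.

For $n\ge1$, the *sets of generation $n$* are the unions of the equivalence classes of rank $2n+1$. The only set of generation 0 is $A$. These sets form a definable family $\mathcal U$, and distinct sets of one generation are disjoint. Call a node of depth $60n$ an *$n$-node*. The above and the covering property give:

- **(U1)** Each $U$ of generation $n$ lies in $X_{t(U)}$ for an $n$-node $t(U)$.
- **(U2)** For each $(n+1)$-node $s$, the set $A_s$ is empty or lies in a set of generation $n$.

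Thus each $U$ of generation $n+1$ lies in a unique set $U^+$ of generation $n$. The inclusion is strict, by (P1) if $n\ge1$ and by (P3) if $n=0$. So $\mathcal U$ is laminar and generations are depths in its inclusion tree. We put $A^+=A$.

**Step 4: recovering the edges.** Let $V_0$ consist of $A$ and one vertex from each class of twins in $B$. The map from $B$ to these representatives is definable, so it suffices to recover the edges inside $V_0$.

Say that $v$ *touches* $U\in\mathcal U$ if $v\in U\cup D(U)$. Suppose that $v$ touches $U$, of generation $n\ge2$. Then $v$ lies in the $(n-1)$-node $s$ above $t(U)$, and $U\subseteq A_s\subseteq U^{++}$. So the sets $U^{++}$, for $U$ touched by $v$, form a chain. Let $\lambda(v)$ be the least of them, or $A$ if there is none. The map $\lambda$ is definable. Put
$$V_U=\{v\in V_0:\lambda(v)\subseteq U\}.$$
The preceding observation and (U2) give the following.

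- **(U3)** If $v\in V_U$ and $U$ has generation $n\ge1$, then $v$ lies in an $(n+1)$-node $s$ with $\emptyset\ne A_s\subseteq U$.

In particular, $V_U\subseteq X_{t(U)}$ and $V_U\cap A\subseteq U$. We also have:

- **(U4)** If $v\in V_0$ distinguishes two vertices of $V_U$, then $v\in V_W$, where $W$ is the fourth ancestor of $U$.

Indeed, if $v\in B$, then $v$ touches $U$. If $v\in A$, then $v\in A_{t(U)^+}\subseteq U^{++}$, so $v$ touches $U^{++}$.

By Lemma 4.11, we can definably choose a *representative* in each non-empty set $V_W\cap A$ and $V_W\cap B$. Let $Y_U$ consist of:

- the vertices $v\in V_U$ with $\lambda(v)$ at most four generations below $U$;
- the representatives for the sets $W$ five generations below $U$.

Given $a,b\in V_0$ on opposite sides, let $U$ be least with $a,b\in V_U$. If $a\in V_W$ for some $W$ five generations below $U$, replace $a$ by the representative of $V_W\cap A$. Then do the same for $b$. By (U4), neither replacement changes $E(a,b)$, and the resulting pair lies in $Y_U$.

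We claim that $Y_U$ is a 481-patch at $t(U)$. Let $U$ have generation $n$, let $s$ be a child of an $(n+8)$-node, and consider $v\in Y_U\cap X_s$. If $v$ is a representative for a set $W$ of generation $n+5$, then $s$ determines $W$ by (U3). This accounts for at most two vertices.

Otherwise $v$ touches no set of generation $n+7$. By (U2), $v$ then lies in $B$ and is adjacent to all or none of $A_{s^+}$. All vertices of $B_s$ have the same neighbors outside $X_{s^+}$, and $V_0\cap B$ has no twins. This accounts for at most two further vertices, which proves the claim.

The disjoint union of the $G[Y_U]$ is isomorphic to a definable bigraph on seven copies of $V$. Five copies of $v$ stand for its occurrences of the first kind. Two copies of $\operatorname{code}(W)$ stand for the representatives for $W$. By the claim, the part with $U\ne A$ is a disjoint union of members of a tame class, and $G[Y_A]$ lies in a recoverable class. So the edges of this bigraph are recoverable.

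Finally, the functions $v\mapsto\operatorname{code}(\lambda(v))$ and $\operatorname{code}(U)\mapsto\operatorname{code}(U^+)$ are definable. With them, an $MS$ formula finds $U$ from $a$ and $b$, and then the two copies whose adjacency equals $E(a,b)$. Hence $E$ is recoverable.

This completes the proof of Proposition 4.7, and thus of Theorems 4.5, 4.4 and 4.1. ∎

## 5 Finite signatures and existential definability

In this section, $\mathcal F$ is a finite subset of the modular signature.

**Theorem 5.1.** *A language of $\mathcal F$-graphs is $\mathcal F$-recognizable if and only if it is defined by a $\Sigma_1$-sentence.*

**Theorem 5.2.** *Suppose that the alphabet has at least two letters. Every $MS$-definable language of $\mathcal F$-graphs is $EMS$-definable if and only if $\mathcal F$ is weakly rigid.*

### 5.1 Proof of Theorem 5.1

We first show that the strong modules of $\mathcal F$-graphs form a first-order definable family, without parameters.

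The least module $m(x,y)$ containing $x\ne y$ is obtained from $\{x,y\}$ in rounds. Each round adds the vertices related differently to two vertices already present. Let $n\ge2$ bound the arities in $\mathcal F$. We claim that $n+1$ rounds suffice. Let $M$ be the least strong module containing $x$ and $y$, and let $M_x,M_y$ be its children containing them.

Suppose that $M$ is a product by a prime graph. Each round reaches a new child until all are reached, and one more round gives all of $M$. This takes at most $n$ rounds.

Otherwise $m(x,y)$ consists of $M_x$, $M_y$ and, in the case of $\bullet$, the children between them. These last are added in the first round. Consider $M_x$, assuming it is not a singleton.

- If $M_x$ is a product by a prime graph, the first round adds a vertex of $M_x$ outside the child containing $x$. The previous case then applies.
- Otherwise $M_x$ is a product of a different kind from $M$. The first round adds all its children not containing $x$, and the second adds the rest.

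The same holds for $M_y$, which proves the claim. Now $M$ is the union of $m(x,y)$ and all sets $m(u,v)$ overlapping it, so it is first-order definable from $x$ and $y$.

Let $L$ be recognized by a morphism onto a finite $\mathcal F$-algebra. Our sentence first says that the sets just defined, with $V$ and the singletons, form a laminar family. It also says that each non-singleton member is the product of its children by an operation of $\mathcal F$, iterated in the case of $\oplus,\bullet,\otimes$. This is first-order, and holds exactly in $\mathcal F$-graphs.

The sentence then guesses the parameters of Lemma 4.11 and checks that they define an injective code. It can now guess labelings of the members of the family. It labels each member by its value in the algebra. It also labels each child of a $\bullet$-product by the product of the values of the children up to that one.

Consistency is first-order at singletons, prime products and $\bullet$-products. For the commutative products $\oplus$ and $\otimes$, it depends on the numbers of children of each value, up to a threshold and a modulus. So it is expressible in $CFO$. Finally, the sentence checks the value of $V$.

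The converse implication was recalled in Section 3. ∎

### 5.2 Proof of Theorem 5.2

**The weakly rigid case.** By symmetry, assume $\otimes\notin\mathcal F$. An $MS$-definable language is recognized by the algebra of $MS$ types of some quantifier rank. The type of a disjoint union of many copies of one graph is eventually constant. So, in the preceding proof, counting is needed only for the code.

We replace that code by Weil's encoding [25]. Distinguish the first child of each $\bullet$-product, and the children in one fixed automorphism orbit of each prime product. These modules have both distinguished and undistinguished children.

Map each vertex to the least module which contains it in a distinguished child, if there is one. This map is first-order. It reaches every such module: descend to a distinguished child, and avoid distinguished children from then on. Marking one vertex in each fiber gives a code for these modules. The label of a $\oplus$-product is stored, in separate parameters, with one marked child. We obtain an $EMS$-sentence.

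**The other signatures.** Here we use a Ramsey argument. A related argument of Bojańczyk, for iterated directed triangles, is reported in [16].

There is a vertex-transitive $\mathcal F$-graph $H$ with at least three vertices. It is either a prime graph of $\mathcal F$ or, if $\oplus,\otimes\in\mathcal F$, the undirected four-cycle. Let $G_0$ be a vertex and $G_{d+1}=H\langle G_d,\dots,G_d\rangle$. The copies of the $G_i$ arising in this construction are the *blocks* of $G_d$, and they form a tree. They are the strong modules or, for the four-cycle, the singletons and the strong modules that are $\otimes$-products. So they are first-order definable.

Label the vertices by 0 and 1. A singleton block has the value of its label. A larger block has value 1 if at least two of its children do, and value 0 otherwise. This is $MS$-definable: a block has value 1 exactly when it contains a non-empty set $R$ of 1-labeled vertices such that every non-singleton block inside it that meets $R$ has two children meeting $R$.

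Let $L$ be an $MS$-definable language of $\mathcal F$-graphs which contains a labeled $G_d$ exactly when every non-singleton block has children of both values. Every $G_d$ has such a labeling, built from the top down with the patterns $(1,1,0,\dots,0)$ and $(1,0,\dots,0)$.

Fix a finite set of colors. By a *$q$-type* we mean a first-order type of quantifier rank $q$.

*Claim. For all $q$ and $h$, if $d$ is large enough, every colored $G_d$ has a block of height at least $h$ which has the same $q$-type as all its descendants within $h$ generations.*

We use induction on $q$, the case $q=0$ being trivial. Take a block with this property for $q$ and a large $h'$, with common type $\theta$. Consider a block $M$ within its first $h'-1$ generations and a vertex $x$ in a child $M'$ of $M$. The $q$-type of $(M,x)$ is a function $g$ of that of $(M',x)$. This function depends only on $\theta$, because $H$ is vertex-transitive.

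Iterating $g$ surrounds a graph by a sequence of identical layers, and the edges between two layers depend only on their order. The Ehrenfeucht–Fraïssé game on linear orders therefore gives $g^N=g^{N+1}$ for $N=2^q$.

Let $S(M)$ be the set of $q$-types of the pairs $(M,x)$. It determines the $(q+1)$-type of $M$. Within the first $h'-N$ generations, $S(M)$ lies in the image of $g^N$, so $g$ fixes it pointwise. Hence $S(M')\subseteq S(M)$ whenever $M'$ is a child of $M$ in that range.

Start at the top block. Whenever a descendant within $h$ generations has a smaller set $S$, move to it. If there are $K$ pointed $q$-types, we move at most $K$ times. So $h'=(K+1)h+N$ suffices, which proves the claim.

Suppose now that $\exists\bar X\,\varphi$ defines $L$, with $\varphi$ first-order of rank $q$. Take a large $G_d$ in $L$, colored by its letters and by witnesses $\bar X$. By the claim, the children of some block all have the same $q$-type. Replace them all by copies of one of them. The new graph still satisfies $\varphi$, but these children now have the same value. It is therefore not in $L$, a contradiction. ∎

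## Conclusions

For languages of bounded clique-width, recognizability is captured by one existential block followed by one universal set quantifier, and Boolean combinations of existential sentences do not suffice. For a finite modular signature, the existential block alone is enough. In that setting, weak rigidity is exactly the condition under which every $MS$-definable language has an existential definition without counting.

Two questions remain open. First, our tree is defined with parity tests, whereas the transduction of [24] uses set quantifiers but no counting. So the formula $\varphi$ of Theorem 4.1 may count modulo 2 even when $L$ is $MS$-definable. Theorem 5.2 shows that counting is unavoidable at the existential level, but we do not know whether it is at the second level. Second, our number $n$ of existential quantifiers depends on $L$ and $k$, and we do not know whether one would suffice.
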